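\documentclass[a4paper,12pt,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\gc}{\gamma_{\text{cusp}}}
\newcommand{\nb}{\bar\nu}

\begin{document}

\title{Sudakov Shoulder Resummation for Thrust and Heavy Jet Mass\\ at Subleading Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thrust and heavy jet mass have Sudakov shoulders at the three-parton endpoint $\tau=\rho=\frac13$. Existing resummations describe the leading-power terms $r\ln^n|r|$, where $r=\frac13-\tau$ or $\frac13-\rho$. We show that the first correction to these terms is of order $|r|^{3/2}$. It comes from a gluon of energy $Q\sqrt{|r|}$ emitted opposite to one of the three jets. We compute its coefficient at order $\alpha_s^2$, derive an all-order factorization formula for it, and resum its logarithms to next-to-next-to-leading logarithmic accuracy with full color. One consequence is that thrust has a left shoulder. We also predict all logarithms multiplying $|r|^{3/2}$ at order $\alpha_s^3$, on both sides of the endpoint.
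\end{abstract}

\maketitle

\section{Introduction}

An event shape can be infrared safe and still have a singular perturbative expansion inside its physical range. This happens where the phase space of a given parton multiplicity ends, and Catani and Webber named the resulting structure a Sudakov shoulder~\cite{CW}. For $e^+e^-$ annihilation at energy $Q$, two standard examples are thrust and heavy jet mass,
\begin{equation}
\tau=1-\max_{\vec n}\frac{\sum_a|\vec n\cdot\vec p_a|}{\sum_a|\vec p_a|},\qquad
\rho=\frac{\max(M_1^2,M_2^2)}{Q^2},
\end{equation}
where $M_{1,2}$ are the masses of the hemispheres defined by the maximizing unit vector $\vec n$. Three massless partons have $\tau=\rho\le\frac13$, with equality at the symmetric \emph{trijet} configuration. We write $r=\frac13-\tau$ or $r=\frac13-\rho$, so that $r>0$ is to the left of the shoulder. Near $r=0$ the leading-order distribution is $3\sigma_1 r\,\theta(r)$, where
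\begin{equation}
\sigma_1=48C_F\,a_s\,\sigma_0,\qquad a_s=\frac{\alpha_s}{4\pi},
\end{equation}
and $\sigma_0$ is the Born cross section.

Radiation from the trijet multiplies $r$ by powers of $\ln|r|$. Bhattacharya, Schwartz and Zhang factorized these terms and resummed them at next-to-leading logarithmic (NLL) order~\cite{BSZ}. Ref.~\cite{BMSSZ} reached NNLL for heavy jet mass, and removed a spurious pole by setting scales in position space. That result has been used to extract $\alpha_s$~\cite{Benitez} and extended to Higgs decays~\cite{CZ}. The $C$-parameter shoulder has also been resummed~\cite{SchwartzC,AFJM}. All of these resummations are at leading power in $r$, although Ref.~\cite{BSZ} already stressed the need to understand power corrections. In Refs.~\cite{BSZ,BMSSZ} only heavy jet mass has a left shoulder, and thrust is described as smooth below $\frac13$.

In this paper we go to the next power. The mechanism is as follows. A soft gluon of energy $\omega Q$ normally displaces the edge of the hard phase space by an amount proportional to $\omega$. The constant of proportionality vanishes along the jets, as collinear safety requires, but it also vanishes \emph{opposite} to a jet. At a small angle $\theta$ from such a direction the displacement is $\frac13\omega\theta^2-\frac12\omega^2$, where the second term is due to recoil. A displacement of order $r$ is thus produced by $\omega\sim\theta^2\sim\sqrt r$, which has probability of order $\alpha_s\sqrt r$. We will find
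\begin{equation}
\frac1{\sigma_1}\frac{d\sigma}{dr}\supset 18\sqrt2\,N\,\cC\,a_s\,r^{3/2}\,\theta(r),\qquad
\cC=2C_F+C_A,\qquad
N=\begin{cases}1&\text{for }\rho,\\ 3&\text{for }\tau.\end{cases}
\label{main}
\end{equation}
The shoulder expansion therefore proceeds in powers of $\sqrt{|r|}$, and thrust is smooth on the left only at leading power.

In the dijet limit, power corrections to thrust have been resummed at leading logarithmic order, and endpoint divergences are an obstacle to going further~\cite{MSVZ,Beneke}. That obstacle is absent here, because a half-integer power does not mix logarithmically with integer powers. We can therefore resum the logarithms multiplying Eq.~\eqref{main} to NNLL, the accuracy reached so far at leading power. We use the soft-jet factorization of Refs.~\cite{LMN,PTW} and the position-space method of Ref.~\cite{BMSSZ}. Square-root power corrections are also known to arise from fiducial cuts~\cite{ET}, by a different mechanism.

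Section~\ref{sec:NLO} obtains Eq.~\eqref{main} directly from four-parton phase space. Section~\ref{sec:fact} derives the factorization formula, Eq.~\eqref{fact}, and its resummed form, Eq.~\eqref{resummed}. Section~\ref{sec:analysis} gives the expansion to order $\alpha_s^3$ and examines the neglected terms. We discuss the result in Section~\ref{sec:disc} and conclude in Section~\ref{sec:conc}.

\section{Next-to-leading order analysis\label{sec:NLO}}

We set $Q=1$ and take all partons to be massless. As in Refs.~\cite{BSZ,BMSSZ}, we study events near the trijet and treat the rest of phase space as a smooth background.

\subsection{Kinematics}

Near the trijet there are three candidate thrust axes. Let $T_i=1-\tau_i$ be the maximum of $\sum_a|\vec n\cdot\vec p_a|$ for $\vec n$ near jet $i$, attained at $\vec n_i$. Then $\tau=\min_i\tau_i$, and the total momentum in the hemisphere centered on $\vec n_i$ is $\vec P_i=\frac12T_i\vec n_i$. Writing $(x)_+=x\,\theta(x)$, we have $T_i=2\sum_a(\vec n_i\cdot\vec p_a)_+$. Together with $\sum_aE_a=1$ this gives the exact relation
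\begin{equation}
e_\tau\equiv\frac{\tau_1+\tau_2+\tau_3-1}{3}
=\frac23\sum_a\Big[E_a-\sum_{i=1}^3(\vec n_i\cdot\vec p_a)_+\Big].
\label{exact}
\end{equation}

We call the events with thrust axis $\vec n_i$ channel $i$. In channel 1 the variables $u=\tau_2-\tau_1$ and $v=\tau_3-\tau_1$ are positive, and for either observable
\begin{equation}
r=\frac{u+v}{3}-e,
\end{equation}
where $e=e_\tau$ for thrust and $e=e_\rho\equiv e_\tau+\rho-\tau$ for heavy jet mass. If $\rho_\ell$ is the squared mass of the light hemisphere, then $T_1^2=(1-\rho)^2-2\rho_\ell(1+\rho)+\rho_\ell^2$. Near the trijet this implies
\begin{equation}
e_\rho\simeq e_\tau-2\rho_\ell,
\label{erho}
\end{equation}
and $e_\rho=e_\tau$ exactly when $\rho_\ell=0$.

For three partons $e=0$, and at the trijet $d\sigma=8C_F\frac{\alpha_s}{2\pi}\sigma_0\,d\tau_1d\tau_2=\frac19\sigma_1\,du\,dv$. We use $u$ and $v$ as the hard phase space variables at every order. At fixed $e$, one channel contributes
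\begin{equation}
\frac{\sigma_1}{9}\int_0^\infty du\,dv\;\delta\Big(r+e-\frac{u+v}3\Big)=\sigma_1\,(r+e)_+ .
\label{hardPS}
\end{equation}
So $e$ is the displacement of the phase space edge.

At the trijet $\sum_i\vec n_i=0$, and hence $\sum_i(\vec n_i\cdot\hat k)_+=\max_i|\vec n_i\cdot\hat k|$. To first order in its energy $\omega$, a parton in direction $\hat k$ gives $e=\omega f(\hat k)$ with
\begin{equation}
f_\tau=\frac23\Big(1-\max_i|\vec n_i\cdot\hat k|\Big),\qquad
f_\rho=f_\tau-\frac43(1-\vec n_1\cdot\hat k)\,\theta(\vec n_1\cdot\hat k).
\label{f}
\end{equation}
These are the sextant measurements of Ref.~\cite{BSZ}. Both vanish along the jets. The only other zeros of $f_\tau$ are the three \emph{backward} directions $-\vec n_j$. In the light hemisphere $f_\rho\le-\frac23(1-\vec n_1\cdot\hat k)$, so the only other zero of $f_\rho$ is $-\vec n_1$. The backward zeros in channel $i$ are therefore labeled by
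\begin{equation}
j\in A_i,\qquad A_i=\{1,2,3\}\ \text{for }\tau,\qquad A_i=\{i\}\ \text{for }\rho .
\end{equation}

Near these zeros we need the second order in $\omega$. Take three hard partons and a fourth parton $k$ at a small angle $\theta$ from $-\vec n_1$. It lies in hemispheres 2 and 3, so $\vec P_1=\vec p_1$ and $\vec P_{2,3}=\vec p_{2,3}+\vec k$. Momentum conservation gives
\begin{equation}
\vec p_2=-\vec P_1-\vec P_3,\qquad \vec p_3=-\vec P_1-\vec P_2,\qquad \vec k=\vec P_1+\vec P_2+\vec P_3 .
\end{equation}
At $u=v=0$ the three $\vec P_i$ have a common length $T/2$. Then $E_2^2+E_3^2=\frac12T^2-T\omega\cos\theta$ and $E_2-E_3=\cO(\omega\theta)$. Energy conservation becomes
\begin{equation}
1=\frac T2+\omega+\sqrt{T^2-2T\omega\cos\theta}+\cO(\omega^2\theta^2).
\end{equation}
The value of $e$ at $u=v=0$ is $e_0=\frac23-T$, so
\begin{equation}
e_0=\frac{\omega\theta^2}{3}-\frac{\omega^2}{2}+\cO(\omega^3,\omega^2\theta^2,\omega\theta^4).
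\label{e0}
\end{equation}
This also holds for heavy jet mass in channel 1, where $\rho_\ell=0$. Although $f_\tau\ge0$ everywhere, $e_0$ is negative inside the cone $\theta^2<\frac32\omega$.

\subsection{Matrix elements}

Let $\T_a$ be the color charge of parton $a$, with $\T_a^2=C_a$. The probability to emit a soft gluon is
\begin{equation}
dP=\frac{\alpha_s}{2\pi^2}\frac{d\omega}{\omega}\,d\Omega\sum_{a<b}(-\T_a\cdot\T_b)W_{ab},\qquad
W_{ab}=\frac{1-\vec n_a\cdot\vec n_b}{(1-\vec n_a\cdot\hat k)(1-\vec n_b\cdot\hat k)} .
\label{eik}
\end{equation}
At $\hat k=-\vec n_1$ we have $W_{23}=6$ and $W_{12}=W_{13}=\frac32$. Color conservation gives $-\T_2\cdot\T_3=\frac12\cC-C_1$ and $-\T_1\cdot(\T_2+\T_3)=C_1$. Near $-\vec n_j$, with $d\Omega=\pi\,d\theta^2$, we obtain
\begin{equation}
dP=\frac{\alpha_s}{2\pi}\,w_j\,\frac{d\omega}\omega\,d\theta^2,\qquad
w_j=3\cC-\frac92C_j,\qquad \sum_{j=1}^3w_j=\frac92\cC .
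\label{w}
\end{equation}
A soft quark in the same direction is suppressed by a further power of $\omega$.

\subsection{Phase space}

Fix a channel and one of its backward zeros. Restrict the gluon to $\omega<\omega_0$ and $\theta<\theta_0$, with $\omega_0\ll\theta_0^2\ll1$ independent of $r$. At fixed $k$ the function $e=e_0+\cO(\omega u,\omega v)$ is smooth in $u$ and $v$. The exact version of Eq.~\eqref{hardPS} is then $(r+e_0)_+$ times a smooth function, and
\begin{equation}
\frac1{\sigma_1}\frac{d\sigma_{\text{cone}}}{dr}=2a_sw_j\int_0^{\omega_0}\frac{d\omega}{\omega}\int_0^{\theta_0^2}d\theta^2\;G(k,r)\,(r+e_0)_+ .
\end{equation}
An azimuthal average is understood, and $G=1+\cO(\omega,\theta,r)$ contains the exact matrix element and measure. The divergence at $\omega=0$ multiplies $r\,\theta(r)$ times a smooth function, and cancels against the virtual correction.

For $r>0$ we write $(r+e_0)_+=(r+e_0)+(-r-e_0)_+$. The first term gives a smooth function of $r$. The second is supported on $\omega\gtrsim\sqrt{2r}$ and needs no regulator. With $G=1$ and Eq.~\eqref{e0} it gives
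\begin{align}
I(r)&=\int_0^{\omega_0}\frac{d\omega}{\omega}\int_0^{\theta_0^2} d\theta^2\Big(\frac{\omega^2}2-r-\frac{\omega\theta^2}3\Big)_+
=\frac32\int_{\sqrt{2r}}^{\omega_0}\frac{d\omega}{\omega^2}\Big(\frac{\omega^2}{2}-r\Big)^2\notag\\
&=2\sqrt2\,r^{3/2}+\frac{\omega_0^3}{8}-\frac{3\omega_0}{2}\,r-\frac{3}{2\omega_0}\,r^2 .
\label{I}
\end{align}
The non-analytic term does not depend on the cutoffs. In this domain $\theta^2\lesssim\omega$ and $r\lesssim\omega^2$, so after the azimuthal average all corrections to $G$ and $e_0$ are of relative order $\omega$. They change $I''(r)=3\int_{\sqrt{2r}}^{\omega_0}d\omega/\omega^2$ by $\cO(\ln r)$, and so change the non-analytic part of $I$ by $\cO(r^2\ln r)$.

For $r<0$ the angular integral of $(r+e_0)_+$ is $\frac{3}{2\omega}(r+\frac13\omega\theta_0^2-\frac12\omega^2)_+^2$. The lower limit on $\omega$ is now a simple root, analytic in $r$, and only integer powers and logarithms appear.

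The remaining emissions also give integer powers. For a soft gluon away from the zeros of $f$, the map $\omega\mapsto e_0$ is invertible near $\omega=0$, and the integrand can be expanded in $e_0$. For a collinear pair of mass $m$ we have $e_0\simeq\pm m^2$. Odd powers of $m$ come with odd powers of the pair's relative transverse momentum and vanish in the azimuthal integral.

Each backward zero thus contributes $4\sqrt2\,a_sw_j\,r^{3/2}\theta(r)$. Summing over $i$ and $j\in A_i$ with Eq.~\eqref{w} gives Eq.~\eqref{main}. On each side of the shoulder, the other terms at this order in $\alpha_s$ are a constant, the leading-power terms $r\ln^n|r|$ with $n\le2$, and a remainder $\cO(r^2\ln^2|r|)$.

\section{Factorization and Resummation\label{sec:fact}}

We now extend the calculation to all orders with the method of regions~\cite{BS} and soft-collinear effective theory, on the same footing as the leading-power derivation. Let $K_i(e)$ be the distribution of $e$ in channel $i$, normalized to $\delta(e)$ at lowest order. Equation~\eqref{hardPS} gives $d\sigma_i/dr=\sigma_1\int de\,K_i(e)(r+e)_+$. Following Ref.~\cite{BMSSZ}, we take two more derivatives and go to position space:
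\begin{equation}
\frac1{\sigma_1}\frac{d^3\sigma}{dr^3}=\sum_{i=1}^3\int\frac{dz}{2\pi}\,e^{-izr}\,\widetilde K_i(iz),\qquad
\widetilde K_i(\nu)=\int de\,\exp(-\nu e)\,K_i(e).
\label{FT}
\end{equation}
The two integration constants are fixed by matching to fixed order. Throughout, $\nu=iz$ and $\nb=\nu e^{\gamma_E}$, and powers and logarithms take their principal values.

\subsection{Recoil and power counting}

Let $|r|\sim1/|z|\sim\lambda\ll1$. The phase $\exp(-\nu e)$ oscillates rapidly in the energy of any real emission with $\omega\gg\lambda$, unless the emission is close to a zero of $f$. The relevant final states therefore contain soft partons of energy $\lambda$, three jets with $m_a^2\sim\lambda$, and jets in the backward directions. By Eq.~\eqref{e0}, a backward jet has energy, angle and mass
\begin{equation}
\omega\sim\lambda^{1/2},\qquad\theta^2\sim\lambda^{1/2},\qquad m_4^2\sim\omega^2\theta^2\sim\lambda^{3/2}.
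\end{equation}
Its solid angle costs a factor $\lambda^{1/2}$, so we need only one such jet. We put it opposite to jet 1 and give it the label 4.

We evaluate the bracket in Eq.~\eqref{exact} through $\cO(\lambda)$, for $u,v\sim\lambda$.
\begin{enumerate}
\item Jet $a\le3$ contributes $E_a-\vec n_a\cdot\vec p_a=\frac32(m_a^2+p_{a\perp}^2)$, where $\vec p_{a\perp}$ is its momentum transverse to $\vec n_a$. Since $\vec P_a$ is parallel to $\vec n_a$, jets 2 and 3 must each balance the backward jet. Thus $p_{2\perp}^2=p_{3\perp}^2=\frac34\omega^2$, while $p_{1\perp}^2=\cO(\lambda^2)$.
\item The backward jet, with total momentum $k$, contributes $k^0-(\vec n_2+\vec n_3)\cdot\vec k$. From $\sum_i\vec P_i=\vec k+\cO(\lambda)$ we get $\sum_i\vec n_i=3\vec k+\cO(\lambda)$. The contribution is therefore $\frac{m_4^2}{2\omega}+\frac12\omega\theta^2-3\omega^2$.
\item Soft partons contribute as in Eq.~\eqref{f}, since the tilt of the axes affects them only at $\cO(\lambda^{3/2})$.
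\end{enumerate}
Adding these and using Eq.~\eqref{erho}, we find
\begin{equation}
e=\sum_{a=1}^3\xi_am_a^2+\sum_{s\in\text{soft}}E_sf(\hat k_s)+\frac{m_4^2}{3\omega}+\frac{\omega\theta^2}{3}-\frac{\omega^2}{2}.
\label{meas}
\end{equation}
Here $\xi_a=1$, except that $\xi_1=-1$ for heavy jet mass. Each term involves only one sector, so the measurement factorizes even though recoil has been kept to second order.

\subsection{Factorization}

Without a backward jet, Eq.~\eqref{meas} leads to the known result~\cite{BSZ,BMSSZ}
\begin{equation}
\widetilde K_i^{\text{LP}}(\nu)=H(\mu)\,\tilde s_3(\nu,\mu)\prod_{a=1}^3\tilde j_a\Big(\ln\frac1{\xi_a\nb\mu^2},\mu\Big).
\label{LP}
\end{equation}
Here $H$ is the trijet hard function, and the inclusive jet functions enter through $\int dm^2e^{-\nu m^2}J_a(m^2)=\tilde j_a(\ln\frac1{\nb\mu^2})$. The soft function $\tilde s_n$ is the squared matrix element of $n$ Wilson lines, weighted by $\exp(-\nu\sum_sE_sf)$.

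With a backward jet we have four well-separated jets, one of which has energy $\lambda\ll\omega\ll1$. For this hierarchy, Eq.~(2.14) of Ref.~\cite{PTW} states that
\begin{equation}
d\sigma\propto\text{tr}\big[\cJ H\cJ^\dagger\,J_1\otimes J_2\otimes J_3\otimes J_g\otimes S_4\big].
\end{equation}
The soft jet is a gluon jet, and $\cJ$ is the renormalized soft-gluon current, which maps the three-parton color space to the four-parton one. The observable enters only through the measurement in each sector, which we take from Eq.~\eqref{meas}.

We normalize the current so that $\langle\cJ^\dagger\cJ\rangle=w_j$ at tree level, the average being taken in the three-parton color state. Neither $\cJ$ nor the soft radiation resolves $\theta$, so the fourth Wilson line points along $\vec n_4=-\vec n_1$. The angular integral in Eq.~\eqref{w} is then $\int_0^\infty d\theta^2e^{-\nu\omega\theta^2/3}=3/(\nu\omega)$. The hard function and three of the jet functions are the same as in Eq.~\eqref{LP}. We arrive at
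\begin{align}
\widetilde K_i(\nu)&=\widetilde K_i^{\text{LP}}(\nu)\Big[1+\sum_{j\in A_i}\Delta_j(\nu)+\cO(1/\nu)\Big],\notag\\
\Delta_j(\nu)&=\frac{3\alpha_s(\mu)}{2\pi\nu}\int_0^\infty\frac{d\omega}{\omega^2}\,e^{\nu\omega^2/2}\;
\tilde j_g\Big(\ln\frac{3\omega}{\nb\mu^2},\mu\Big)\,
\frac{\langle\cJ^\dagger(\omega,\mu)\,\tilde s_4(\nu,\mu)\,\cJ(\omega,\mu)\rangle}{\tilde s_3(\nu,\mu)} .
\label{fact}
\end{align}
Error estimates are understood up to logarithms, order by order in $\alpha_s$.

The power divergence at $\omega\to0$ is the overlap with the leading-power soft function. The overlap integral is scaleless, so subtracting it amounts to using the analytic continuation of
\begin{equation}
\int_0^\infty d\omega\,\omega^{-2-2\zeta}e^{\nu\omega^2/2}=\frac12\,\Gamma\Big(\!-\frac12-\zeta\Big)\Big(\!-\frac\nu2\Big)^{\frac12+\zeta}.
\label{Gauss}
\end{equation}
In $4-2\epsilon$ dimensions every term of the bare perturbative series has this form, with $\zeta$ a multiple of $\epsilon$. The right side is regular at $\zeta=0$. The $\omega$ integral therefore produces no pole in $\epsilon$ at any order, and the factors in Eq.~\eqref{fact} can be renormalized before it is done.

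The color structure simplifies because the geometry and the measurement are symmetric under $2\leftrightarrow3$. Let $t=\T_1\cdot\T_4$. For four partons, color conservation gives
\begin{gather}
-\T_1\cdot(\T_2+\T_3)=C_1+t,\qquad-\T_4\cdot(\T_2+\T_3)=C_A+t,\notag\\
-\T_2\cdot\T_3=\tfrac12(\cC-C_A)-C_1-t .
\end{gather}
For any $Y_{ab}$ with $Y_{12}=Y_{13}$ and $Y_{24}=Y_{34}$, the dipole sum $\sum_{a<b}(-\T_a\cdot\T_b)Y_{ab}$ for four partons therefore exceeds the one for three partons by
\begin{equation}
C_A\Big(Y_{24}-\frac12Y_{23}\Big)+t\,(Y_{12}+Y_{24}-Y_{14}-Y_{23}).
\label{dipole}
\end{equation}
The one-loop soft function and the anomalous dimensions needed at NNLL are such sums. They are diagonal in the representation $R$ of the back-to-back pair $(1,4)$, with $t_R=\frac12(C_R-C_1-C_A)$. To this accuracy
\begin{equation}
\langle\cJ^\dagger\tilde s_4\cJ\rangle=\sum_Rw_R\,|c_R(\omega,\mu)|^2\,\tilde s_R(\nu,\mu).
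\end{equation}
Appendix~\ref{app} shows that the tree-level weights for $SU(3)$ are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|ccc}
 &\multicolumn{2}{c|}{\text{gluon jet}}&\multicolumn{3}{c}{\text{quark jet}}\\
R&\mathbf 1&\mathbf 8&\mathbf 3&\bar{\mathbf 6}&\mathbf{15}\\ \hline
t_R&-3&-\frac32&-\frac32&-\frac12&\frac12\\
w_R&1&\frac52&\frac{25}8&\frac94&\frac{45}8
\end{array}
\label{table}
\end{equation}
according to the type of jet 1. An antiquark has the same weights as a quark. The appendix also gives the one-loop correction to the current,
\begin{equation}
c_R=1-a_s\Big[(C_A+2t_R)\,V\Big(\frac{3\mu^2}{\omega^2}\Big)-2t_R\,V\Big(\frac{3\mu^2}{4\omega^2}\Big)\Big],\qquad
V(x)=\frac{(\ln x+i\pi)^2}2+\frac{\pi^2}{12}.
\label{cR}
\end{equation}
The one-loop gluon jet function is~\cite{photon}
\begin{equation}
\tilde j_g(L)=1+a_s\Big[2C_AL^2-\beta_0L+C_A\Big(\frac{67}9-\frac{2\pi^2}3\Big)-\frac{20}9T_Fn_f\Big],
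\end{equation}
where $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$.

\subsection{Soft function}

At one loop, $\tilde s_n=1+a_s\sum_{a<b}(-\T_a\cdot\T_b)I_{ab}$. In the spirit of Ref.~\cite{JSTW}, we compute each dipole by comparison with a hemisphere measurement. Define $f_{ab}(\hat k)=\frac23\xi_c(1-\vec n_c\cdot\hat k)$, where $c\in\{a,b\}$ is the line closer to $\hat k$ and $\xi_4=1$. Let $x_{ab}=\frac12(1-\vec n_a\cdot\vec n_b)$, so that
\begin{equation}
x_{12}=x_{23}=\tfrac34,\qquad x_{24}=\tfrac14,\qquad x_{14}=1 .
\end{equation}
For back-to-back lines, a hemisphere with weight $e^{-\nu\,n\cdot k}$ contributes $-4\ln^2(\nb\mu)-\frac{\pi^2}2$ to $I_{ab}$~\cite{thrust}. Dividing the null vectors $(1,\vec n_a)$ and $(1,\vec n_b)$ by $\sqrt{x_{ab}}$ and boosting maps the measurement $f_{ab}$ onto this case. The difference between $f$ and $f_{ab}$ follows from Eq.~\eqref{eik} and $\int\frac{d\omega}\omega(e^{-\omega A}-e^{-\omega B})=\ln B-\ln A$. The result is
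\begin{equation}
I_{ab}=-4\sum_{c=a,b}\ln^2\Big(\frac23\xi_c\nb\mu\sqrt{x_{ab}}\Big)-\pi^2
-\frac2\pi\int d\Omega\,W_{ab}\big[\ln(\nu f)-\ln(\nu f_{ab})\big].
\label{Iab}
\end{equation}
Near both poles of $W_{ab}$ we have $f=f_{ab}$, and elsewhere the integrand is at most logarithmically singular. The last integral is thus a finite constant, which depends on $\nu$ only through the sign of $z$. By Eq.~\eqref{dipole},
\begin{equation}
\frac{\tilde s_R}{\tilde s_3}=1+a_s\Big[C_A\Big(I_{24}-\frac12I_{23}\Big)+t_R(I_{12}+I_{24}-I_{14}-I_{23})\Big].
\label{sR}
\end{equation}
For both observables this gives
\begin{equation}
\frac{d}{d\ln\mu}\ln\frac{\tilde s_R}{\tilde s_3}=a_s\Big[-8C_A\ln\frac{\nb\mu}{\sqrt{27}}+16\,t_R\ln2\Big].
\label{sRG}
\end{equation}

\subsection{Resummation}

Through two loops, a massless amplitude has anomalous dimension~\cite{BN}
\begin{equation}
\Gamma_n=\sum_{a<b}(-\T_a\cdot\T_b)\,\gc\ln\frac{-2p_a\cdot p_b}{\mu^2}+\sum_a\gamma^a ,
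\end{equation}
and the jet functions obey $d\ln\tilde j_a(L)/d\ln\mu=-2C_a\gc L-2\gamma^{J_a}$~\cite{photon}. At one loop $\gc=4a_s$, $\gamma^q=\gamma^{J_q}=-3C_Fa_s$ and $\gamma^g=\gamma^{J_g}=-\beta_0a_s$. The higher coefficients are listed in these references.

The current, including its coupling, evolves with $\Gamma_4-\Gamma_3$. The invariants are $2p_1\cdot p_2=2p_2\cdot p_3=\frac13$, $2p_2\cdot k=\frac\omega3$ and $2p_1\cdot k=\frac{4\omega}3$. Using Eq.~\eqref{dipole}, the two new evolution equations are
\begin{align}
\Gamma_R&\equiv\frac{d\ln(\alpha_s|c_R|^2)}{d\ln\mu}=\gc\Big[C_A\ln\frac{\omega^2}{3\mu^2}-4t_R\ln2\Big]+2\gamma^g,\label{GR}\\
\Gamma_g&\equiv\frac{d\ln\tilde j_g}{d\ln\mu}=-2C_A\gc\ln\frac{3\omega}{\nb\mu^2}-2\gamma^{J_g}.\label{Gg}
\end{align}
There are two checks. First, differentiating Eq.~\eqref{cR} reproduces Eq.~\eqref{GR} at one loop. Second, Eqs.~\eqref{sRG}, \eqref{GR} and \eqref{Gg} were obtained independently, and their one-loop sum vanishes for every $\omega$ and $R$. So $\Delta_j$ is independent of $\mu$, as it must be.

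We evaluate the current at a scale $\mu_c$ and the backward jet function at $\mu_g$, and evolve both to the soft scale $\mu_s$. The evolution factor is
\begin{equation}
U_R(\omega,\nu)=\exp\Big[\int_{\mu_c}^{\mu_s}\frac{d\mu}\mu\Gamma_R+\int_{\mu_g}^{\mu_s}\frac{d\mu}\mu\Gamma_g\Big]
=\omega^{-2\zeta}\,U_R(1,\nu),
\end{equation}
where
\begin{equation}
\zeta=C_AA_\Gamma(\mu_c,\mu_g),\qquad A_\Gamma(\mu_1,\mu_2)=\int_{\mu_2}^{\mu_1}\frac{d\mu}\mu\gc .
\end{equation}
The boundary terms form a polynomial in $\ln\omega$,
\begin{equation}
B_R(\ln\omega)=|c_R(\omega,\mu_c)|^2\;\tilde j_g\Big(\ln\frac{3\omega}{\nb\mu_g^2},\mu_g\Big)\,\frac{\tilde s_R(\nu,\mu_s)}{\tilde s_3(\nu,\mu_s)} .
\end{equation}
Equation~\eqref{Gauss} then gives our main result,
\begin{equation}
\boxed{\;\Delta_j(\nu)=-3\,a_s(\mu_c)\sum_Rw_R\,U_R(1,\nu)\,B_R\big(\!-\tfrac12\partial_\zeta\big)\,
\frac{\Gamma(-\frac12-\zeta)}{2^{\frac12+\zeta}}\,(-\nu)^{\zeta-\frac12}\;}
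\label{resummed}
\end{equation}
where the derivatives act to the right. It multiplies the resummed form of Eq.~\eqref{LP}. In that form $\sigma_1H$, $\tilde j_a$ and $\tilde s_3$ are evaluated at $\mu_h$, $\mu_j$ and $\mu_s$, with the evolution factor
\begin{multline}
U_i^{\text{LP}}=\exp\Big\{\int_{\mu_h}^{\mu_s}\frac{d\mu}\mu\Big[\cC\gc\ln\frac1{3\mu^2}+4\gamma^q+2\gamma^g\Big]\\
-\sum_{a=1}^3\int_{\mu_j}^{\mu_s}\frac{d\mu}\mu\Big[2C_a\gc\ln\frac1{\xi_a\nb\mu^2}+2\gamma^{J_a}\Big]\Big\}.
\end{multline}
Restoring $Q$, no boundary term contains a large logarithm when
\begin{equation}
\mu_h=Q,\qquad\mu_s=\frac{Qe^{-\gamma_E}}{|z|},\qquad\mu_j=\mu_c=\sqrt{Q\mu_s},\qquad\mu_g=Q^{1/4}\mu_s^{3/4}.
\label{scales}
\end{equation}
The scale $\mu_g$ has no counterpart at leading power.

NLL accuracy requires $B_R=1$, the two-loop cusp anomalous dimension and $\beta$ function, and the one-loop non-cusp terms. NNLL requires one more loop in each. The new one-loop ingredients are Eqs.~\eqref{cR}, \eqref{Iab} and \eqref{sR}, and $H$ is given in Ref.~\cite{BMSSZ}. Equation~\eqref{Iab} also supplies $\tilde s_3$ for thrust, so both powers are determined at NNLL for both observables.

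\section{Analysis\label{sec:analysis}}

\subsection{Fixed-order expansions}

At fixed scales, the $\nu$ dependence of the evolution is $U_i^{\text{LP}}U_R(1,\nu)=\Pi_{iR}\,\nb^{-\eta_+}(-\nb)^{-\eta_-}$, with
\begin{equation}
\eta_+=2C_+A_\Gamma(\mu_j,\mu_s)+2C_AA_\Gamma(\mu_g,\mu_s),\qquad\eta_-=2C_-A_\Gamma(\mu_j,\mu_s).
\end{equation}
Here $C_\pm$ is the sum of the $C_a$ over the hard jets with $\xi_a=\pm1$. We return to momentum space using~\cite{BMSSZ}
\begin{equation}
\int\frac{dz}{2\pi}e^{-izr}(-iz)^{-a}(iz)^{-b}=\frac{\Gamma(1-a-b)}\pi|r|^{a+b-1}\big[\theta(r)\sin\pi a+\theta(-r)\sin\pi b\big].
\end{equation}
Integrating twice in $r$ raises $a$ by 2, so we need $a=\frac52-\zeta+\eta_-$ and $b=\eta_+$. With $\eta=\eta_++\eta_-$, the new term at NLL is
\begin{align}
\frac1{\sigma_1}\frac{d\sigma_\Delta}{dr}&=4\sqrt2\,a_s(\mu_c)\,|r|^{3/2}\sum_i\sum_{j\in A_i}\sum_Rw_R\,\Pi_{iR}\,\Phi,\notag\\
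\Phi&=\frac{(|r|e^{-\gamma_E})^\eta}{(2|r|)^\zeta}\,
\frac{\Gamma(-\frac12-\zeta)\,\Gamma(-\frac32+\zeta-\eta)}{\Gamma(-\frac12)\,\Gamma(-\frac32)}
\times\begin{cases}\cos\pi(\eta_--\zeta),&r>0,\\ \sin\pi\eta_+,&r<0.\end{cases}
\label{Phi}
\end{align}
When all scales are equal, $\Pi_{iR}=1$ and $\Phi=\theta(r)$, and we recover Eq.~\eqref{main}.

For the next order we expand in $a_s(Q)$, with $\sigma_1$ also evaluated at $Q$. Let $\ell_a=\ln(\xi_a\nb)$ and $D=\ln(\omega\nb)$. Up to terms with no large logarithm, the $\omega$ integrand of $\widetilde K^{\text{LP}}_i\Delta_j$ is its lowest-order value times $1+a_sP$, where
\begin{multline}
P=-2\sum_{a=1}^3C_a\ell_a^2+(4\cC\ln3+6C_F+\beta_0)\ln\nb\\
-2C_AD^2+(8C_A\ln3+16t_R\ln2+\beta_0)D-2\beta_0\ln\omega .
\label{P}
\end{multline}
The first line comes from $\widetilde K_i^{\text{LP}}$. By itself it reproduces the $\cO(\alpha_s^2)$ thrust shoulder logarithms of Ref.~\cite{BSZ}.

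The logarithms in Eq.~\eqref{P} act on $\Phi$ at $\zeta=\eta_\pm=0$ as $\ln(\pm\nb)\to-\partial_{\eta_\pm}$ and $\ln\omega\to-\frac12\partial_\zeta$. For $r>0$, with $L=\ln|r|$, this amounts to the replacements
\begin{equation}
\ln(\pm\nb)\to-L-2\ln2+\frac83,\qquad\ln\omega\to\frac{L+\ln2}2-\frac13,
\end{equation}
up to non-logarithmic terms. By Eq.~\eqref{sumrules} below, the weighted average of $t_R$ over $j$ and $R$ is $-C_A/6$. On the left we therefore find
\begin{equation}
\frac1{\sigma_1}\frac{d\sigma_\Delta}{dr}=18\sqrt2\,N\cC\,a_s\,r^{3/2}
\Big\{1+a_s\Big[-\Big(2\cC+\frac{C_A}2\Big)L^2+b_1L+\text{const}\Big]+\cO(a_s^2)\Big\},
\label{left}
\end{equation}
where
\begin{equation}
b_1=\cC\Big(\frac{32}3-4\ln12\Big)+C_A\Big(\frac{14}3-\frac53\ln2-4\ln3\Big)-6C_F-\frac52\beta_0 .
\end{equation}
The $C_A/2$ in the double logarithm is due to radiation from the backward gluon. Multiplying Eq.~\eqref{main} by the leading-power Sudakov factor would miss it.

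For $r<0$ one derivative must act on $\sin\pi\eta_+$, and $P\to-\pi(4C_++2C_A)L$. The half-integer power thus first appears on the right at order $\alpha_s^3$:
\begin{equation}
\frac1{\sigma_1}\frac{d\sigma_\Delta}{dr}=-12\sqrt2\,\pi\,a_s^2\,|r|^{3/2}\,(L+\text{const})\times
\begin{cases}20C_F^2+14C_FC_A+11C_A^2&\text{for }\rho,\\ 9\,\cC\,(2\cC+C_A)&\text{for }\tau.\end{cases}
\label{right}
\end{equation}

\subsection{Non-global logarithms and poles}

The backward jet is not defined by a cone or a jet algorithm. Soft radiation in every direction is weighted by the same $\nu$, and $\tilde s_4$ does not depend on $\omega$. It depends only on $\alpha_s(\mu)$, $|z|\mu$ and the sign of $z$. There is thus no ratio of soft scales that could produce a large non-global logarithm.

Equation~\eqref{Phi} has a pole at $\eta-\zeta=\frac12$, the analog of the Sudakov Landau pole of Ref.~\cite{BSZ}. It comes from integrating $|z|^{\zeta-\eta-1/2}$ down to $z=0$ with frozen exponents. As in Ref.~\cite{BMSSZ}, it is avoided by setting the scales inside the integral in Eq.~\eqref{FT} and letting them merge for $|z|\lesssim1$. The factor $(-\nu)^{-1/2}$ is then integrable at the origin.

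Equation~\eqref{resummed} has a pole at $\zeta=\frac12$, which lies outside the perturbative domain. With one-loop running and the scales in Eq.~\eqref{scales},
\begin{equation}
\zeta=\frac{2C_A}{\beta_0}\ln\frac{2(1+q)}{1+3q},\qquad q=\frac{\alpha_s(Q)}{\alpha_s(\mu_s)} .
\end{equation}
For $n_f=5$ and $\alpha_s(Q)=0.118$, this is below $0.4$ whenever $\alpha_s(\mu_s)<1$.

\subsection{Higher power corrections}

Three classes of terms were dropped in Eq.~\eqref{fact}.

The first class consists of corrections with no backward jet. Expanding the measurement or the hard phase space gives a relative factor $\lambda$. Corrections to the matrix element of relative order $\lambda^{1/2}$ carry one unit of angular momentum about a jet axis. Since $e$ depends on a jet only through its total momentum, they vanish in the azimuthal integral, as they do for dijet thrust~\cite{FKMS}.

The second class consists of corrections with one backward jet. Terms odd in $\theta$ vanish in the same way. The rest are suppressed by $\omega$, $\theta^2$ or $\lambda/\omega$, each of order $\lambda^{1/2}$. They are therefore $\cO(\lambda)$ relative to leading power.

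The third class has several backward jets, each costing $\lambda^{1/2}$. If their energies opposite to the three jets are $\omega_{1,2,3}$, the steps leading to Eq.~\eqref{meas} give the recoil term $-\frac14\sum_{j<k}(\omega_j-\omega_k)^2$. This has a flat direction, along which the three energies share a value $\omega\gg\lambda^{1/2}$. There each of the three angular integrals costs $\lambda/\omega$, and each of the two energy differences costs $\lambda^{1/2}/\omega$. The total is $\lambda^4/\omega^5\lesssim\lambda^{3/2}$, so the flat direction gives no enhancement.

All three classes contribute to $d\sigma/dr$ at order $r^2$ or higher, up to logarithms.

\section{Discussion\label{sec:disc}}

The new term grows quickly with the distance from the shoulder. At order $\alpha_s^2$, the double logarithm on the left of the heavy jet mass shoulder is $-2\cC a_s\sigma_1r\ln^2r$~\cite{BSZ}. Equation~\eqref{main} has the opposite sign, and the ratio of their magnitudes is $9\sqrt{2r}/\ln^2r$. This is about $0.06$ at $r=0.01$, $0.3$ at $r=0.05$ and $0.8$ at $r=0.1$. At the larger values the $r^2$ terms, which we have not computed, may matter as well.

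Predictions matched to fixed order already contain the first one or two orders of $d\sigma_\Delta$ numerically, as part of the unresummed remainder. A parameterization of that remainder by integer powers and logarithms omits its leading non-analytic term. Equation~\eqref{resummed} allows this term to be taken out of the remainder and resummed.

Thrust should give the cleanest numerical test, since it has no leading-power logarithms on the left. Let $B(\tau)$ be the coefficient of $(\alpha_s/2\pi)^2$ in $\sigma_0^{-1}d\sigma/d\tau$. Then
\begin{equation}
B(\tfrac13-r)=B_0+B_1r+648\sqrt2\,C_F(2C_F+C_A)\,r^{3/2}+\cdots,\qquad r\to0^+,
\end{equation}
with constants $B_0$ and $B_1$, so the curvature of $B$ diverges like $r^{-1/2}$. The checks in this paper are analytic. We have not compared with a fixed-order Monte Carlo program, and we have left the NNLL soft constants as the convergent integrals in Eq.~\eqref{Iab}. We have not assessed the effect on $\alpha_s$ fits.

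\section{Conclusion\label{sec:conc}}

The first power correction to the thrust and heavy jet mass shoulders is of order $|r|^{3/2}$. It exists because the soft measurement vanishes opposite to the jets, where recoil takes over. The correction factorizes into a soft current, four jet functions and a soft function with four Wilson lines, times the trijet hard function. Its energy integral has no logarithmic endpoint divergence, and its color structure is diagonal through NNLL.

Together with the leading-power result, Eqs.~\eqref{fact} and \eqref{resummed} resum the trijet singularities of both distributions at NNLL, up to terms of order $r^2$. They show that thrust has a left shoulder, and they predict the $\alpha_s^3$ logarithms in Eqs.~\eqref{left} and \eqref{right}. At order $r^2$, backward jets and the ordinary soft and collinear corrections contribute together, and their overlap will have to be understood.

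\appendix
\section{Calculation of the backward soft current\label{app}}

Let $S_a=p_a\cdot\varepsilon/p_a\cdot k$ for a gluon of polarization $\varepsilon$. For outgoing partons, the $\overline{\text{MS}}$-subtracted soft current through one loop is~\cite{CG}
\begin{equation}
\cJ^A\propto\sum_a\T_a^AS_a-a_s\sum_{a\ne b}D^A_{ab}\,(S_a-S_b)\,V\Big(\frac{\mu^2W_{ab}}{2\omega^2}\Big),\qquad
D_{ab}^A=if^{ABC}\T_a^B\T_b^C,
\label{CG}
\end{equation}
with $V$ defined in Eq.~\eqref{cR}. Take $\hat k=-\vec n_1$ and purely spatial polarization vectors. All $S_a$ vanish for polarization normal to the event plane. For polarization in the plane, $S_1=0$ and $S_2=-S_3=\sqrt3/\omega$. In our normalization the tree-level current is therefore $\sqrt{3/2}\,X$, with $X^A=\T_2^A-\T_3^A$.

The operator $t=\T_1\cdot\T_4$ acts as $(tX)^A=if^{ABC}\T_1^BX^C$. We have $X^2=2\cC-3C_1$ and $if^{ABC}X^AX^C=\frac12C_A(\T_2+\T_3)^B$. These give the sum rules
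\begin{equation}
\sum_Rw_R=3\cC-\frac92C_1,\qquad\sum_Rw_Rt_R=-\frac34C_AC_1 ,
\label{sumrules}
\end{equation}
the first of which agrees with Eq.~\eqref{w}.

If jet 1 is a gluon, the pair $(1,4)$ balances the color of a $q\bar q$ pair. Only $R=\mathbf1$ and $\mathbf8$ occur, and Eq.~\eqref{sumrules} fixes both weights. If jet 1 is a quark, the triplet component is spanned by $\T_1^A$ acting on the three-parton state, so
\begin{equation}
w_{\mathbf3}=\frac32\,\frac{(\T_1\cdot X)^2}{C_F}=\frac32\,\frac{(C_A-C_F)^2}{C_F}=\frac{25}8 .
\end{equation}
Equation~\eqref{sumrules} then fixes the other two weights. This gives Eq.~\eqref{table}.

At one loop, write $V_{ab}$ for the function $V$ in Eq.~\eqref{CG}. Since $V_{12}=V_{13}$ and $D_{ab}=-D_{ba}$, the correction replaces $X$ by
\begin{equation}
X-2a_s\big[(D_{21}+D_{13})V_{12}+2D_{23}V_{23}\big].
\end{equation}
The definition of $t$ gives $D_{21}+D_{13}=-tX$. Color conservation gives $\sum_{b\ne a}D_{ab}=\frac12C_A\T_a$, and the difference of the cases $a=2$ and $a=3$ is $D_{21}+D_{13}+2D_{23}=\frac12C_AX$. Hence $2D_{23}=(\frac12C_A+t)X$, and the corrected current is
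\begin{equation}
\big\{1-a_s\big[(C_A+2t)V_{23}-2tV_{12}\big]\big\}X .
\end{equation}
Inserting $W_{23}=6$ and $W_{12}=\frac32$ gives Eq.~\eqref{cR}.

\end{document}
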